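\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\TT}{\mathbf T}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[The Walsh bi-Carleson operator]{A short proof of the bi-Carleson estimates\\ in the Walsh case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $L^{p_1}\times L^{p_2}\to L^r$ estimates of Muscalu, Tao and Thiele for the Walsh model of the bi-Carleson operator. We also show that the case $p_2=\infty$ of the original statement is false, and we identify the term that has to be subtracted there.
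\end{abstract}

\maketitle

\section{Introduction}

Two basic results of time-frequency analysis are the theorem of Carleson and Hunt \cite{C}, \cite{H} on maximal partial Fourier integrals, and the theorem of Lacey and Thiele \cite{LT} on the bilinear Hilbert transform. The bi-Carleson operator
\[
\sup_N\Big|\int_{\xi_1<\xi_2<N}\widehat f_1(\xi_1)\widehat f_2(\xi_2)e^{2\pi ix(\xi_1+\xi_2)}\,d\xi_1d\xi_2\Big|
\]
combines the two objects. Muscalu, Tao and Thiele estimated it first in a Walsh model \cite{MTT1} and then in the Fourier setting \cite{MTT2}. Our aim is a short proof of the Walsh theorem. We start with the objects involved, which are those of \cite{MTT1}.

\begin{definition}
The Walsh functions are given by $w_0=1_{[0,1)}$ and
\[
w_{2l}(x)=w_l(2x)+w_l(2x-1),\qquad w_{2l+1}(x)=w_l(2x)-w_l(2x-1).
\]
A \emph{tile} is a rectangle $\tau=I_\tau\times\omega_\tau=[2^{-k}m,2^{-k}(m+1))\times[2^kl,2^k(l+1))$, with $k,m,l\in\mathbb Z$ and $l\ge0$. Its \emph{wave packet} is $\phi_\tau(x)=2^{k/2}w_l(2^kx-m)$. A \emph{quartile} is a product $P=I_P\times\omega_P\subset\mathbb R\times[0,\infty)$ of dyadic intervals with area four. It splits into four tiles $P_1,\dots,P_4$ over $I_P$, numbered by increasing frequency.
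\end{definition}

\begin{definition}
Let $N:\mathbb R\to\mathbb R$ be measurable and let $\PP,\QQ$ be finite sets of quartiles. Put
\[
a_P=\ip{f_1}{\phi_{P_1}}\phi_{P_1},\qquad b_Q=\ip{f_2}{\phi_{Q_1}}\phi_{Q_1},\qquad
c_Q=|I_Q|^{-1/2}\ip{f_1}{\phi_{Q_1}}\ip{f_2}{\phi_{Q_2}},
\]
and define
\begin{align*}
C_\PP f&=\sum_{P\in\PP}\ip{f}{\phi_{P_1}}\phi_{P_1}1_{\{N\in\omega_{P_2}\}},\\
T'_{\PP,\QQ}(f_1,f_2)&=\sum_{P\in\PP}\ \sum_{Q\in\QQ:\,\omega_{Q_3}\subseteq\omega_{P_1}}
c_Q\ip{\phi_{Q_3}}{\phi_{P_1}}\phi_{P_1}1_{\{N\in\omega_{P_2}\}},\\
T''_{\PP,\QQ}(f_1,f_2)&=\sum_{P\in\PP}\ \sum_{Q\in\QQ:\,\omega_{Q_1}\subseteq\omega_{P_2}}
a_Pb_Q1_{\{N\in\omega_{P_2}\}}1_{\{N\in\omega_{Q_2}\}}.
\end{align*}
The \emph{Walsh bi-Carleson operator} is $T_{\PP,\QQ}=T'_{\PP,\QQ}+T''_{\PP,\QQ}$.
\end{definition}

Constants implied by $\lesssim$ depend only on exponents, and never on $\PP$, $\QQ$ or $N$. The following form of the Walsh--Carleson theorem is classical. We do not assume it, since it comes out of our argument.

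\begin{theorem}[\cite{Bi}, \cite{Sj}]\label{carleson}
For $1<p<\infty$ one has $\|C_\PP f\|_p\lesssim\|f\|_p$.
\end{theorem}

Here is the main result.

\begin{theorem}\label{main}
Let $1<p_1,p_2\le\infty$, $1/r=1/p_1+1/p_2$ and $2/3<r<\infty$.
\begin{itemize}
\item[(a)] If $p_2<\infty$, then
\begin{equation}\label{mainest}
\|T_{\PP,\QQ}(f_1,f_2)\|_r\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}
\item[(b)] If $p_2=\infty$, then \eqref{mainest} is false. It becomes true when $T_{\PP,\QQ}(f_1,f_2)$ is replaced by $T_{\PP,\QQ}(f_1,f_2)-C_\PP f_1\cdot C_\QQ f_2$.
\end{itemize}
\end{theorem}

Theorem 1.12 of \cite{MTT1} asserts \eqref{mainest} in both cases. Thus (a), which includes $p_1=\infty$, is that theorem for all the exponents for which it is true. For $p_2=\infty$, the argument in \cite[Section 11]{MTT1} concerns a restricted type estimate in which $f_2$ is confined to a major subset of a given set, and such an estimate does not imply an $L^\infty$ bound. An explicit counterexample is given in Section \ref{edge}.

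The proof in \cite{MTT1} uses four pairs of ``sizes'' and ``energies'', a tree selection for each pair, a trilinear estimate from \cite{MTT3}, and restricted type interpolation between several vertices. The sequel \cite{MTT2} removes the mixed sizes and treats the analogue of $T''$ for all $r>1/2$, still by restricted type estimates. Do, Muscalu and Thiele \cite{DMT} obtain a variational strengthening in the Fourier case by means of outer measure spaces.

We use a single decomposition into trees. It is indexed by one integer and depends neither on $N$ nor on a dual function. After localization, the operator $T''$, which occupies Sections 9--15 of \cite{MTT1}, is bounded pointwise by the square of the function that bounds the Carleson operator. The same decomposition handles $T'$. No interpolation theorem is needed.

Several ingredients are borrowed. Selecting maximal quartiles with a large coefficient goes back to Thiele \cite{T}. The fact that only one tree of each forest contributes to the Carleson operator at a given point is explained by Demeter \cite[Section 4]{D}, who traces its earlier uses. That argument is the closest to ours, and Section \ref{chain} combines it with Chen's rule for splitting iterated sums. The localization is the stopping time argument of sparse domination, as in Culiuc, Di Plinio and Ou \cite{CDO} and Benea and Muscalu \cite{BM}. Lemma \ref{count} is an elementary relative of estimates in \cite{OT} and \cite{DO}. Lemma \ref{bessel} is the decoupling observation of \cite[Section 7]{MTT1} and \cite{MTT3}. All of these are proved here in the form we need.

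We quote only two theorems. Write
\[
\av{f}{I,s}=\Big(\frac1{|I|}\int_I|f|^s\Big)^{1/s},\qquad M_sf(x)=\sup_{I\ni x,\ I\text{ dyadic}}\av{f}{I,s}.
\]
The maximal theorem says that $M_s$ is bounded on $L^p$ for $s<p\le\infty$. The inequalities of Doob and Burkholder \cite{Bu} say that a martingale $(X_k)_{k\ge0}$ with $X_0=0$ satisfies, for $1<q<\infty$,
\begin{equation}\label{burk}
\|X^*\|_q\lesssim\|\Sq X\|_q,\quad\text{where }X^*=\sup_k|X_k|,\quad \Sq X=\Big(\sum_k|X_k-X_{k-1}|^2\Big)^{1/2}.
\end{equation}

\section{The Walsh model}

For two tiles, or two quartiles, write $P\le P'$ if $I_P\subseteq I_{P'}$ and $\omega_{P'}\subseteq\omega_P$. They intersect exactly when they are comparable, so the maximal members of any family are pairwise disjoint. The recursion for $w_l$ shows that $|\phi_\tau|=|I_\tau|^{-1/2}1_{I_\tau}$, that disjoint tiles have orthogonal wave packets, and that
\begin{equation}\label{restrict}
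\tau\le\tau'\quad\Longrightarrow\quad \phi_{\tau'}1_{I_\tau}\text{ is a constant multiple of }\phi_\tau .
\end{equation}
Given a dyadic interval $J$ and $\xi\ge0$, let $W_{J,\xi}=|J|^{1/2}\phi_\tau$, where $\tau$ is the tile with $I_\tau=J$ and $\xi\in\omega_\tau$. This function takes the values $\pm1$ on $J$. Let $h_I$ be the $L^2$ normalized Haar function of $I$.

\begin{lemma}\label{demod}
Let $W=W_{J,\xi}$ and let $Q$ be a quartile with $I_Q\subseteq J$ and $\xi\in\omega_Q$. The four functions $W\phi_{Q_j}$ form an orthonormal basis of the functions on $I_Q$ that are constant on its quarters. If $\xi\notin\omega_{Q_j}$, then $W\phi_{Q_j}$ has mean zero. If $\xi\in\omega_{Q_2}$, then $W\phi_{Q_1}=\pm h_{I_Q}$.
\end{lemma}

\begin{proof}
On a quarter $L$ of $I_Q$, both $W$ and $\phi_{Q_j}$ are multiples of $\phi_{L\times\omega_Q}$ by \eqref{restrict}, so their product is constant. The four products are orthonormal. The one with $\xi\in\omega_{Q_j}$ is constant on $I_Q$, so the others have mean zero. If $\xi\in\omega_{Q_2}$, the same argument with $\omega_{Q_1}\cup\omega_{Q_2}$ in place of $\omega_Q$ shows that $W\phi_{Q_1}$ is constant on the halves of $I_Q$.
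\end{proof}

Next we evaluate the operators at a point $x$. Let $\CC(x)$ be the set of all quartiles $P$ with $x\in I_P$ and $N(x)\in\omega_{P_2}$. Write $T'_{\PP,\QQ}(f_1,f_2)=\sum_{Q\in\QQ}c_Q\psi_Q$, where
\begin{equation}\label{psi}
\psi_Q=\sum_{P\in\PP:\,P_1\le Q_3}\ip{\phi_{Q_3}}{\phi_{P_1}}\phi_{P_1}1_{\{N\in\omega_{P_2}\}}.
\end{equation}

\begin{lemma}\label{point}
{\rm(i)} If $P,Q\in\CC(x)$ and $|I_P|<|I_Q|$, then $\omega_Q\subseteq\omega_{P_2}$. Hence $\CC(x)$ is a chain, and the lengths $|I_P|$ of its members differ by factors of at least $4$.

{\rm(ii)} We have
\begin{equation}\label{iter}
T''_{\PP,\QQ}(f_1,f_2)(x)=\sum_{\substack{P\in\PP\cap\CC(x),\ Q\in\QQ\cap\CC(x)\\ |I_P|<|I_Q|}}a_P(x)b_Q(x).
\end{equation}

{\rm(iii)} If $\omega_Q\subseteq\omega_{P_1}$ for some $P\in\PP\cap\CC(x)$, then $\psi_Q(x)=\phi_{Q_3}(x)$. Otherwise $\psi_Q(x)=0$.
\end{lemma}

\begin{proof}
Call $l$ the index of $[2^kl,2^k(l+1))$. In (i) we have $\omega_{Q_2}\subsetneq\omega_{P_2}$. The parent of $\omega_{Q_2}$ has even index and $\omega_{P_2}$ has odd index, so $\omega_{P_2}$ contains the grandparent $\omega_Q$. Since $\CC(x)$ has at most one member of each scale, (i) and (ii) follow.

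By \eqref{restrict}, $\ip{\phi_{Q_3}}{\phi_{P_1}}\phi_{P_1}=\phi_{Q_3}1_{I_P}$ in \eqref{psi}. So $\psi_Q(x)$ equals $\phi_{Q_3}(x)$ times the number of $P\in\PP\cap\CC(x)$ with $\omega_{Q_3}\subseteq\omega_{P_1}$. This number is $0$ or $1$, because the intervals $\omega_{P_1}$, $P\in\CC(x)$, are disjoint by (i). The index of $\omega_{P_1}$ is divisible by $4$, while those of $\omega_{Q_3}$ and of its parent are not. Hence $\omega_{Q_3}\subseteq\omega_{P_1}$ is equivalent to $\omega_Q\subseteq\omega_{P_1}$.
\end{proof}

\section{Localization}\label{loc}

In this section we reduce Theorems \ref{carleson} and \ref{main}(a) to two local estimates. Fix $1<s_1,s_2<\infty$ and set
\[
\theta_i=\min\big(\tfrac12,\,1-\tfrac1{s_i}\big).
\]

\begin{definition}\label{good}
Let a dyadic interval $S$ and functions $f_1,f_2$ be given. A dyadic interval $I\subseteq S$ is \emph{good} if $\av{f_i}{J,s_i}\le1$ for $i=1,2$ and all dyadic $J$ with $I\subseteq J\subseteq S$. A quartile $Q$ is good if $I_Q$ is, and a set of quartiles is good if all its members are.
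\end{definition}

\begin{proposition}\label{localA}
If $\PP$ and $\QQ$ are good, then for every $q<\infty$,
\[
\av{C_\PP f_1}{S,q}+\av{C_\QQ f_2}{S,q}+\av{T''_{\PP,\QQ}(f_1,f_2)}{S,q}\lesssim1.
\]
\end{proposition}

\begin{proposition}\label{localB}
Let $2<q<\infty$ and $\theta_1+\theta_2>1-1/q$. If $\QQ$ is good and $\PP$ is arbitrary, then $\av{T'_{\PP,\QQ}(f_1,f_2)}{S,q}\lesssim1$.
\end{proposition}

These are proved in Sections \ref{chain} and \ref{bht}. Theorem \ref{carleson} depends only on the first, and is used in the proof of the second. To add up local estimates we use a standard form of the Carleson embedding theorem.

\begin{lemma}\label{embed}
Let $(I_\nu)$ be a finite family of dyadic intervals, repetitions allowed. Let $\beta_\nu\ge0$ satisfy $\sum_{I_\nu\subseteq J}\beta_\nu|I_\nu|\le K|J|$ for all dyadic $J$, and let $v\ge0$ be measurable.
\begin{itemize}
\item[(a)] We have $\sum_\nu\beta_\nu|I_\nu|\inf_{I_\nu}v\le K\int v$.
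\item[(b)] Let $1\le r<q<\infty$. If $u_\nu$ is supported on $I_\nu$ and $\av{u_\nu}{I_\nu,q}\le\inf_{I_\nu}v$, then $\|\sum_\nu\beta_\nu u_\nu\|_r\lesssim K\|v\|_r$.
\item[(c)] If all $I_\nu$ lie in $J$, then $\av{\sum_\nu\beta_\nu1_{I_\nu}}{J,r}\lesssim K$ for every $r<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximal intervals among those with $\inf_{I_\nu}v>y$ are disjoint subsets of $\{v>y\}$. So the sum of $\beta_\nu|I_\nu|$ over all $\nu$ with $\inf_{I_\nu}v>y$ is at most $K|\{v>y\}|$. Integrating in $y$ gives (a). By H\"older's inequality and (a),
\[
\sum_\nu\beta_\nu\int|u_\nu g|\le\sum_\nu\beta_\nu|I_\nu|\inf_{I_\nu}(vM_{q'}g)\le K\int vM_{q'}g\lesssim K\|v\|_r\|g\|_{r'},
\]
since $q'<r'$. This is (b). For (c), take $u_\nu=1_{I_\nu}$ and $v=1_J$.
\end{proof}

\begin{lemma}\label{global}
Let $U_\QQ=\sum_{Q\in\QQ}U_Q$, where $U_Q(f_1,f_2)$ is bilinear, is supported on $I_Q$, and depends only on the restrictions of $f_1,f_2$ to $I_Q$. Let $1<q<\infty$. Suppose that $\av{U_\QQ(f_1,f_2)}{S,q}\lesssim1$ for all $S,f_1,f_2$ and all good $\QQ$. Then, for arbitrary $\QQ$ and $0<r<q$,
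\[
\|U_\QQ(f_1,f_2)\|_r\lesssim\|M_{s_1}f_1\cdot M_{s_2}f_2\|_r .
\]
The same holds for linear operators acting on $f_1$, with $f_2=0$ in Definition \ref{good} and the factor $M_{s_2}f_2$ omitted.
\end{lemma}

\begin{proof}
Start with the maximal intervals among the $I_Q$. Whenever $S$ has been chosen, choose also the maximal dyadic $I\subset S$ such that $\av{f_i}{I,s_i}>4\av{f_i}{S,s_i}$ for some $i$. These cover at most half of $S$. So the chosen intervals satisfy $\sum_{S\subseteq J}|S|\le2|J|$ for all dyadic $J$.

Let $\QQ(S)$ consist of the $Q\in\QQ$ for which $S$ is the smallest chosen interval containing $I_Q$. This set is good for $S$ and the functions $f_i/(4\av{f_i}{S,s_i})$. (If one of the averages vanishes, $\QQ(S)$ contributes nothing.) Hence $u_S=U_{\QQ(S)}(f_1,f_2)$ satisfies
\[
\av{u_S}{S,q}\lesssim\inf_Sv,\qquad v=M_{s_1}f_1\cdot M_{s_2}f_2 .
\]
For $r\ge1$, apply Lemma \ref{embed}(b). For $r<1$, Lemma \ref{embed}(a) gives
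\[
\int\Big|\sum_Su_S\Big|^r\le\sum_S\int|u_S|^r\lesssim\sum_S|S|\inf_Sv^r\lesssim\int v^r.
\]
In the linear case, ignore $f_2$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleson}]
Choose $1<s_1<p<q$. Apply Proposition \ref{localA}, the linear case of Lemma \ref{global}, and the maximal theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix $\PP$. By Lemma \ref{point}, both $T'_{\PP,\QQ}$ and $T''_{\PP,\QQ}$ have the form required in Lemma \ref{global}. By H\"older's inequality and the maximal theorem, it suffices to prove the local estimate for each of them with some $s_i<p_i$ and $q>\max(1,r)$.

\emph{The operator $T'$.} Here we also allow $p_2=\infty$. We have
\[
\min\big(\tfrac12,1-\tfrac1{p_1}\big)+\min\big(\tfrac12,1-\tfrac1{p_2}\big)>1-\frac1{\max(r,2)}.
\]
Indeed, if both $p_i\ge2$, the left side is $1$. Otherwise $r<2$ and the right side is $1/2$. The left side then exceeds $1/2$ if one $p_i$ is at least $2$, and equals $2-1/r>1/2$ if neither is. So we can choose $1<s_i<p_i$ and $q>\max(r,2)$ with $\theta_1+\theta_2>1-1/q$, and Proposition \ref{localB} applies.

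\emph{The operator $T''$.} Since $p_2<\infty$, we have $r<p_1$. Choose
\[
\max(1,r)<q<s_1<p_1,\qquad 1<s_2<p_2.
\]
Let $\QQ$ be good and nonempty. Only those $P\in\PP$ with $I_P\subseteq S$ contribute. Split them into the good ones, $\PP^g$, and the rest, $\PP^b$. If $P\in\PP^b$, $Q\in\QQ$ and $I_P$ meets $I_Q$, then $I_P\subsetneq I_Q$, since otherwise $P$ would be good. For such $P$ the constraint $|I_P|<|I_Q|$ in \eqref{iter} is therefore automatic, and
\[
T''_{\PP,\QQ}(f_1,f_2)=T''_{\PP^g,\QQ}(f_1,f_2)+C_{\PP^b}(f_11_S)\cdot C_\QQ f_2 .
\]
Proposition \ref{localA} bounds the averages of every finite order of the first term and of $C_\QQ f_2$. Theorem \ref{carleson} gives $\av{C_{\PP^b}(f_11_S)}{S,s_1}\lesssim\av{f_1}{S,s_1}\le1$. As $q<s_1$, H\"older's inequality finishes the proof.
\end{proof}

\section{Trees}\label{trees}

Fix $S,f_1,f_2$ as in Definition \ref{good}, and a finite good set $\FF$ of quartiles. Put
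\[
e(f,Q)=\Big(\frac1{|I_Q|}\sum_{j=1}^4|\ip{f}{\phi_{Q_j}}|^2\Big)^{1/2}.
\]
This is a seminorm in $f$, and $e(f,Q)\le2\av{f}{I_Q,1}$.

\begin{definition}
For an integer $n\ge0$, a good quartile $t$ is \emph{$n$-heavy} if $e(f_i,t)>2\cdot2^{-n\theta_i}$ for $i=1$ or $i=2$. The \emph{level} of $Q\in\FF$ is the least $n$ such that $Q\le t$ for some $n$-heavy $t$.
\end{definition}

No quartile is $0$-heavy. If $Q$ has no level, then $e(f_1,Q)=e(f_2,Q)=0$, and we discard it. The level is nondecreasing with respect to $\le$.

Let $\FF_n$, $n\ge1$, be the set of members of $\FF$ of level $n$. Let $\TT_n$ be the finite set of maximal $n$-heavy quartiles that lie above some member of $\FF_n$. These \emph{tops} are pairwise disjoint, and the \emph{trees} $\{Q\in\FF_n:Q\le t\}$, $t\in\TT_n$, cover $\FF_n$. For each top fix a point $\xi_t\in\omega_t$.

When $n$ is understood we write $\lambda_i=2^{-n\theta_i}$. No quartile above a member of $\FF_n$ is $(n-1)$-heavy, so
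\begin{equation}\label{light}
e(f_i,Q')\le4\lambda_i\qquad\text{if }Q\in\FF_n,\ Q\le Q',\ I_{Q'}\subseteq S .
\end{equation}
We need two more properties of this decomposition. Both follow from Bessel's inequality, and we postpone their proofs to Section \ref{comb}.

\begin{lemma}[Counting the tops]\label{count}
For every dyadic interval $J$,
\[
\sum_{t\in\TT_n:\,I_t\subseteq J}|I_t|\lesssim2^n|J|.
\]
\end{lemma}

\begin{lemma}[Tree estimate]\label{tree}
For every dyadic interval $J$, every $\xi\ge0$, $i\in\{1,2\}$ and $j\in\{1,\dots,4\}$,
\[
\sum_{Q\in\FF_n:\ I_Q\subseteq J,\ \xi\in\omega_Q\setminus\omega_{Q_j}}|\ip{f_i}{\phi_{Q_j}}|^2\lesssim\lambda_i^2|J|.
\]
\end{lemma}

\section{Proof of Proposition \ref{localA}}\label{chain}

Apply Section \ref{trees} to $\FF=\PP\cup\QQ$. We construct a function $G$ on $S$ with $\av{G}{S,q}\lesssim1$ for all $q<\infty$, such that
\begin{equation}\label{dom}
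|C_\PP f_1|+|C_\QQ f_2|\lesssim G,\qquad |T''_{\PP,\QQ}(f_1,f_2)|\lesssim G^2 .
\end{equation}

\emph{Construction of $G$.} For $t\in\TT_n$, put $W=W_{I_t,\xi_t}$ and
\[
\mathbf E_t=\{R\in\FF_n:R\le t,\ \xi_t\in\omega_{R_2}\}.
\]
For $k\ge0$ define
\[
X_k=\sum_{\substack{P\in\PP\cap\mathbf E_t\\|I_P|>2^{-k}|I_t|}}Wa_P,\qquad
Y_k=\sum_{\substack{Q\in\QQ\cap\mathbf E_t\\|I_Q|>2^{-k}|I_t|}}Wb_Q,\qquad
Z_k=\sum_{j=1}^kY_{j-1}(X_j-X_{j-1}).
\]
By Lemma \ref{demod}, $X_k$ and $Y_k$ are partial sums of finite Haar series. So $X,Y,Z$ are dyadic martingales on $I_t$ starting at $0$. Lemmas \ref{tree} and \ref{embed}(c) give
\[
\av{\Sq X}{I_t,q}\lesssim\lambda_1,\qquad\av{\Sq Y}{I_t,q}\lesssim\lambda_2\qquad(q<\infty).
\]
Moreover $\Sq Z\le Y^*\Sq X$. Let $\theta=\min(\theta_1,\theta_2)$. By \eqref{burk} and H\"older's inequality, the function $G_t=X^*+Y^*+(Z^*)^{1/2}$, which is supported on $I_t$, satisfies $\av{G_t}{I_t,q}\lesssim2^{-n\theta}$ for all $q<\infty$. Set
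\[
G_n=2^{-n\theta}+\max_{t\in\TT_n}G_t,\qquad G=\sum_{n\ge1}G_n,
\]
an empty maximum being $0$. We bound $\max_tG_t^q$ by $\sum_tG_t^q$ and use Lemma \ref{count} to get $\av{G_n}{S,q}\lesssim2^{-n\theta+n/q}$. Thus $\av{G}{S,q}\lesssim1$ for $q>1/\theta$, and hence for all $q<\infty$.

\emph{Proof of \eqref{dom}.} Fix $x\in S$. Since the level is monotone, each nonempty set $\FF_n\cap\CC(x)$ is a run $R^0>R^1>\dots>R^l$ of consecutive members of the chain $\FF\cap\CC(x)$. Split it into two \emph{blocks}, $\{R^0\}$ and $\{R^1,\dots,R^l\}$. We claim that each of these blocks $B$ satisfies, at the point $x$,
\begin{equation}\label{block}
\Big|\sum_{P\in\PP\cap B}a_P\Big|+\Big|\sum_{Q\in\QQ\cap B}b_Q\Big|\lesssim G_n,\qquad
\Big|\sum_{\substack{P\in\PP\cap B,\ Q\in\QQ\cap B\\|I_P|<|I_Q|}}a_Pb_Q\Big|\lesssim G_n^2 .
\end{equation}
For $B=\{R^0\}$ this follows from \eqref{light}.

For the other block, choose $t\in\TT_n$ with $R^0\le t$, and define $k$ by $2^{-k}|I_t|=|I_{R^0}|/4$. Consider any $R\in\FF_n$ with $x\in I_R$ and $|I_R|\le2^{-k}|I_t|$. The interval $\omega_{R^0}$ contains both $N(x)$ and $\xi_t$, and it is no longer than $\omega_{R_2}$. Hence
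\[
N(x)\in\omega_{R_2}\iff\omega_{R^0}\subseteq\omega_{R_2}\iff\xi_t\in\omega_{R_2}.
\]
Together with Lemma \ref{point}(i), this shows that
\[
\{R^1,\dots,R^l\}=\{R\in\mathbf E_t:\ x\in I_R,\ |I_R|\le2^{-k}|I_t|\}.
\]
The three sums in \eqref{block} are therefore the values at $x$ of
\[
W(X_\infty-X_k),\qquad W(Y_\infty-Y_k),\qquad Z_\infty-Z_k-Y_k(X_\infty-X_k),
\]
and the claim follows.

Summing \eqref{block} over the blocks gives the first half of \eqref{dom}. In \eqref{iter}, the pairs $P,Q$ from a common block contribute $O(\sum_nG_n^2)$. For $P$ and $Q$ in two different blocks, the condition $|I_P|<|I_Q|$ depends only on the blocks. So the sum over such a pair of blocks is either empty or a product of two single sums. All such pairs together contribute $O((\sum_nG_n)^2)$. This proves \eqref{dom} and the proposition. \qed

\section{Proof of Proposition \ref{localB}}\label{bht}

Theorem \ref{carleson} is now available. It gives a Bessel inequality for the functions $\psi_Q$.

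\begin{lemma}\label{bessel}
Let $\mathbf D$ be a finite set of quartiles whose tiles $Q_3$ are pairwise disjoint. Then, for all scalars $z_Q$ and all $g\in L^2$,
\[
\Big\|\sum_{Q\in\mathbf D}z_Q\psi_Q\Big\|_2^2\lesssim\sum_{Q\in\mathbf D}|z_Q|^2,\qquad
\sum_{Q\in\mathbf D}|\ip{g}{\psi_Q}|^2\lesssim\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\PP'$ be the set of $P\in\PP$ with $P_1\le Q'_3$ for some $Q'\in\mathbf D$. For $P\in\PP'$ and $Q\in\mathbf D$, disjointness rules out $Q_3<P_1$. So $\ip{\phi_{Q_3}}{\phi_{P_1}}=0$ unless $P_1\le Q_3$, and \eqref{psi} reads $\psi_Q=C_{\PP'}\phi_{Q_3}$. The first inequality now follows from Theorem \ref{carleson} and orthogonality. The second is its dual.
\end{proof}

By splitting $\QQ$ in two, we may assume that all the integers $\log_2|I_Q|$ have the same parity. Apply Section \ref{trees} to $\FF=\QQ$. Fix $n$, and put $\lambda=\lambda_1\lambda_2$ and $V_n=\sum_{Q\in\FF_n}c_Q\psi_Q$. We shall prove that
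\begin{align}
\av{V_n}{S,2}&\lesssim\lambda2^{n/2},\label{fine}\\
\av{V_n}{S,u}&\lesssim\lambda2^n\qquad\text{for every }u<\infty.\label{crude}
\end{align}
For $u>q$, H\"older's inequality then gives
\[
\av{V_n}{S,q}\lesssim2^{n(1-1/q+1/u-\theta_1-\theta_2)}.
\]
When $u$ is large this is summable in $n$, which proves the proposition.

Put $m_Q=|c_Q||I_Q|^{-1/2}$, so that $|c_Q\psi_Q|\le m_Q1_{I_Q}$. For all dyadic $J$ and all $\xi\ge0$,
\begin{align}
\sum_{Q\in\FF_n:\ I_Q\subseteq J,\ \xi\in\omega_{Q_3}}m_Q|I_Q|&\lesssim\lambda|J|,\label{one}\\
\sum_{Q\in\FF_n:\ I_Q\subseteq J,\ \xi\in\omega_Q}m_Q^2|I_Q|&\lesssim\lambda^2|J|.\label{two}
\end{align}
The first bound follows from Lemma \ref{tree} and Cauchy--Schwarz. For the second, note that $\xi$ misses $\omega_{Q_1}$ or $\omega_{Q_2}$. Apply Lemma \ref{tree} to the corresponding factor of $c_Q$, and \eqref{light} to the other factor.

Assign each $Q\in\FF_n$ to one top $t\in\TT_n$ with $Q\le t$, choosing one with $\xi_t\in\omega_{Q_3}$ if possible. Let $\mathbf B$ be the set of $Q$ for which this is possible, and let $\mathbf A=\FF_n\setminus\mathbf B$. Write $\mathbf A_t,\mathbf B_t$ for the parts assigned to $t$.

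The tiles $Q_3$, $Q\in\mathbf A$, are pairwise disjoint. Indeed, suppose that $Q,Q'\in\FF_n$ and $Q_3<Q'_3$. The parity assumption gives $\omega_{Q'}\subseteq\omega_{Q_3}$, so any top above $Q'$ shows that $Q\in\mathbf B$.

\emph{Proof of \eqref{fine}.} By Lemma \ref{bessel}, \eqref{two} and Lemma \ref{count},
\[
\Big\|\sum_{Q\in\mathbf A}c_Q\psi_Q\Big\|_2^2\lesssim\sum_{t\in\TT_n}\sum_{Q\in\mathbf A_t}m_Q^2|I_Q|\lesssim\lambda^22^n|S|.
\]
To treat $\mathbf B$, let $\|g\|_2=1$, and for $y>0$ put
\[
\mathbf B(y)=\{Q\in\mathbf B:|\ip{g}{\psi_Q}|>y|I_Q|^{1/2}\},\qquad \mu(y)=\sum_{Q\in\mathbf B(y)}m_Q|I_Q|.
\]
Applying \eqref{one} to each $\mathbf B_t$, and then Lemma \ref{count}, gives $\mu(y)\lesssim\lambda2^n|S|$. Alternatively, let $\mathbf D$ consist of the $Q'\in\mathbf B(y)$ for which $Q'_3$ is maximal. Every $Q\in\mathbf B(y)$ has $Q_3\le Q'_3$ for some $Q'\in\mathbf D$. We apply \eqref{one} with $J=I_{Q'}$ and $\xi\in\omega_{Q'_3}$, and then Lemma \ref{bessel}, to get
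\[
\mu(y)\lesssim\lambda\sum_{Q'\in\mathbf D}|I_{Q'}|\le\lambda y^{-2}\sum_{Q'\in\mathbf D}|\ip{g}{\psi_{Q'}}|^2\lesssim\lambda y^{-2}.
\]
Consequently
\[
\sum_{Q\in\mathbf B}|c_Q||\ip{g}{\psi_Q}|=\int_0^\infty\mu(y)\,dy\lesssim\lambda\int_0^\infty\min(2^n|S|,y^{-2})\,dy=2\lambda(2^n|S|)^{1/2},
\]
and \eqref{fine} follows by duality.

\emph{Proof of \eqref{crude}.} By Lemmas \ref{count} and \ref{embed}(b), it suffices to show that the sums of $c_Q\psi_Q$ over $\mathbf A_t$ and over $\mathbf B_t$ have $L^u$ averages $O(\lambda)$ on $I_t$, for every $u<\infty$. For $\mathbf B_t$ this follows from \eqref{one} and Lemma \ref{embed}(c).

For $\mathbf A_t$, add the functions $c_QW_{I_t,\xi_t}\phi_{Q_3}$ scale by scale, starting with the longest intervals. By Lemma \ref{demod} and the parity assumption, the partial sums form a martingale $H$. By \eqref{two} and Lemma \ref{embed}(c), $\av{\Sq H}{I_t,u}\lesssim\lambda$. The intervals $\omega_Q$, $Q\in\mathbf A_t$, are nested. So Lemma \ref{point}(iii) shows that, at each point, replacing $\phi_{Q_3}$ by $\psi_Q$ merely deletes the terms with $|I_Q|$ below some threshold. Hence $|\sum_{Q\in\mathbf A_t}c_Q\psi_Q|\le H^*$, and \eqref{burk} completes the proof. \qed

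\section{Proof of Theorem \ref{main} for $p_2=\infty$}\label{edge}

Here $1<r=p_1<\infty$.

\emph{The counterexample.} Let $N\equiv1/3$. For $k\ge1$ let $R^k$ be the quartile over $I_k=[0,4^k)$ whose frequency interval contains $1/3$. Since
\[
\lfloor4^k/3\rfloor=1+4+\dots+4^{k-1}\equiv1\pmod4,
\]
we have $1/3\in\omega_{R^k_2}$. Given $K\ge1$, take
\[
\PP=\{R^1\},\qquad\QQ=\{R^2,\dots,R^{K+1}\},\qquad f_1=\phi_{R^1_1}=\tfrac121_{[0,4)},\qquad f_2=W1_E,
\]
where $W=W_{I_{K+1},1/3}$ and $E=\bigcup_{k=2}^{K+1}[4^{k-1},2\cdot4^{k-1})$.

Every $Q\in\QQ$ has $\omega_Q\subseteq\omega_{R^1_2}$. Hence $T'_{\PP,\QQ}=0$ and $T''_{\PP,\QQ}(f_1,f_2)=f_1\sum_{k=2}^{K+1}b_{R^k}$. By Lemma \ref{demod}, $b_{R^k}=W\ip{1_E}{h_{I_k}}h_{I_k}$. The set $E$ misses the right half of $I_k$, and it meets the left half in measure at least $|I_k|/4$. So $Wb_{R^k}\ge1/4$ on $[0,4)$, and
\[
|T_{\PP,\QQ}(f_1,f_2)|\ge\frac K4|f_1|,\qquad\|f_2\|_\infty=1 .
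\]
Since $K$ is arbitrary, \eqref{mainest} fails.

\emph{The corrected estimate.} In Section \ref{loc} we bounded $T'$ for $p_2=\infty$ as well. Let $T^{\le}_{\PP,\QQ}$ be defined by \eqref{iter} with $|I_P|\le|I_Q|$ in place of $|I_P|<|I_Q|$. Then
\[
T''_{\PP,\QQ}(f_1,f_2)-C_\PP f_1\cdot C_\QQ f_2=-T^{\le}_{\QQ,\PP}(f_2,f_1).
\]
On the right the bounded function is in the first slot, so it suffices to check that $T^{\le}$ obeys the estimates proved for $T''$.

The new terms are those with $P=Q$. In \eqref{block} they contribute at most $16\lambda_1\lambda_2$ for the block $\{R^0\}$, and at most $\Sq X\cdot\Sq Y$ for the other block. After adding $\Sq X+\Sq Y$ to $G_t$, Section \ref{chain} therefore proves Proposition \ref{localA} for $T^{\le}$. The deduction in Section \ref{loc} is unchanged. \qed

\section{Combinatorial lemmas}\label{comb}

It remains to prove Lemmas \ref{count} and \ref{tree}. In both we may assume that $J\subseteq S$ and that the sum is not empty. Then $J$ is good.

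\begin{proof}[Proof of Lemma \ref{count}]
Fix $i$ and consider the tops $t$ with $I_t\subseteq J$ and $e(f_i,t)>2\lambda_i$. Put $s=\min(s_i,2)$, so that $\theta_i=1-1/s$ and $\av{f_i}{I,s}\le1$ for all good $I$. Define $A$ by $2A^{1-s}=\lambda_i$, and let $g=f_i1_{\{|f_i|\le A\}}$. Then
\[
e(f_i-g,t)\le2\av{f_i-g}{I_t,1}\le2A^{1-s}\av{f_i}{I_t,s}^s\le\lambda_i,
\]
so $e(g,t)>\lambda_i$. The tops are disjoint, and Bessel's inequality gives
\[
\sum_t|I_t|\le\lambda_i^{-2}\int_J|g|^2\le\lambda_i^{-2}A^{2-s}|J|\lesssim\lambda_i^{-s/(s-1)}|J|=2^n|J|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
Let $W=W_{J,\xi}$. Let $\mathcal J$ be the finite family of dyadic intervals $I$ such that $I_Q\subseteq I\subseteq J$ for some $Q$ in the sum. For $I\in\mathcal J$, the bound \eqref{light} applies to the quartile $Q'$ over $I$ with $\xi\in\omega_{Q'}$. By Lemma \ref{demod},
\[
\frac14\sum_{L\text{ a quarter of }I}\Big|\frac1{|L|}\int_LWf_i\Big|^2=e(f_i,Q')^2\le16\lambda_i^2 .
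\]

For $x\in J$, take the smallest $I\in\mathcal J$ containing $x$, and let $L(x)$ be the quarter of $I$ containing $x$. The half of $I$ containing $x$ contains no member of $\mathcal J$. So the intervals $L(x)$ partition $J$, and every quarter of a member of $\mathcal J$ is a union of them. Let $g(x)$ be the mean of $Wf_i$ over $L(x)$. Then $|g|\le8\lambda_i$, and by Lemma \ref{demod},
\[
\ip{f_i}{\phi_{Q_j}}=\ip{Wf_i}{W\phi_{Q_j}}=\ip{g}{W\phi_{Q_j}}
\]
for every $Q$ in the sum.

Each such $Q$ is determined by $I_Q$, and $W\phi_{Q_j}$ has mean zero and is constant on the quarters of $I_Q$. Sorted by the parity of $\log_2|I_Q|$, these functions therefore form two orthonormal systems. By Bessel's inequality the sum is at most $2\int_J|g|^2\le128\lambda_i^2|J|$.
\end{proof}

\end{document}
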